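\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pco}{\overrightarrow{p_c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}

\title[Non-coexistence in planar Bernoulli competition]{Non-coexistence for planar growths governed by Bernoulli percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two infections, driven by Bernoulli percolations with parameters $p<q$, compete for the sites of $\Z^2$. We prove that they cannot both survive when $p$ is below the threshold of oriented percolation. This settles the conjecture of Garet and Marchand in dimension two. For supercritical $p$, we also show that the duration of the competition has a stretched exponential tail. No regularity of the asymptotic shape is used.
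\end{abstract}

\maketitle

\section{Introduction}

A \emph{yellow} and a \emph{blue} infection spread over $\Z^d$ in discrete time, each from a single source. A site is contagious only during the unit of time that follows its infection. It then passes its color to each empty neighbor independently, with probability $p$ if it is yellow and $q$ if it is blue. Colors are permanent, so each infection is an obstacle for the other. We speak of \emph{coexistence} when both reach infinitely many sites.

Let $p_c$ and $\pco$ be the thresholds of bond percolation and of oriented bond percolation on $\Z^d$. Garet and Marchand~\cite{GM} made the following prediction.

\begin{conjecture}\label{conj}
Coexistence has positive probability if $p=q>p_c$. It has probability zero if $p\ne q$ and $\min\{p,q\}<\pco$.
\end{conjecture}

Some restriction on $\min\{p,q\}$ is needed, since above $\pco$ each infection can run away along an oriented path.

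The case of equal strengths is well understood. H\"aggstr\"om and Pemantle~\cite{HP1} proved that coexistence is possible in the planar two-type Richardson model. Garet and Marchand~\cite{GMcoex} and Hoffman~\cite{Hof} treated general first-passage models in every dimension, and \cite{GMcoex} gives the first half of the conjecture.

For unequal strengths, H\"aggstr\"om and Pemantle~\cite{HP2} excluded coexistence in the Richardson model outside a countable set of ratios of the rates. Results with the same exception are given in \cite{GM} for the present model and in \cite{GMdens} for other passage times. They do not decide any given pair of parameters. Ahlberg, Deijfen and Hoffman~\cite{ADH} removed the exception for the Richardson model in a half-plane, with sources on the boundary. Recently, Amir, Elboim and Kozma~\cite{AEK} removed it for the Richardson model on $\Z^2$. Their proof uses the strict convexity of the asymptotic shape for exponential weights claimed in~\cite{OAI}. They indicate that this input can be avoided, and that they intend to treat other weight distributions.

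We prove the second half of Conjecture~\ref{conj} in the plane, where $p_c=1/2$, and in a quantitative form. Let $\tau_1$ and $\tau_2$ be the last times, possibly infinite, at which yellow and blue infect a new site.

\begin{theorem}\label{main}
Let $d=2$, $1/2<p<\pco$ and $p<q\le 1$. For any two distinct sources, there is a constant $A$ such that
$$\forall n\ge1\qquad \P\big(\min\{\tau_1,\tau_2\}\ge n\big)\le A\exp(-n^{1/60}).$$
In particular, coexistence has probability zero.
\end{theorem}

For $p\le 1/2$ the yellow infection stays in a finite cluster. Conjecture~\ref{conj} is therefore true for $d=2$. We prove nothing about $d\ge3$, nor about the boundary case $p=\pco$, which the conjecture leaves aside. The exponent $1/60$ has not been optimized.

The scenario to exclude is the one described in \cite{AEK}: blue runs forever at the bottom of a winding valley of the yellow front, and the detours cancel its advantage in speed. Two features of our model stand in the way.
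\begin{itemize}
\item In \cite{AEK}, blue is pushed out of the valley by slightly decreasing its passage times. Here these times are $1$ or $\infty$, and an oriented blue path cannot be made faster at all.
\item We have to allow the asymptotic shape to have corners and flat edges.
\end{itemize}
We show instead that the yellow front has no such valley. The reason is deterministic.

Let $|\cdot|$ be a norm on $\R^2$, with closed balls $B(x,r)$. We call $u:\R^2\to\R$ a \emph{$\delta$-solution} (of the eikonal equation) on $B(x,s)$ if
\begin{itemize}
\item[(S1)] $|u(y)-u(z)|\le |y-z|+\delta$ for all $y,z\in B(x,3s)$;
\item[(S2)] for all $y\in B(x,s)$ and $\sigma\in[0,s]$, there is a point $w$ with $|y-w|\le\sigma+\delta$ and $u(w)\le u(y)-\sigma$.
\end{itemize}
This property passes to smaller balls and to larger $\delta$. Given $\kappa\in(0,1)$, we call $x$ an \emph{$r$-trap} if
$$\forall y\in B(x,r)\qquad u(y)\le u(x)+(1-\kappa)r.$$
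If $u$ is the arrival time of a front, a trap is a place from which it is hard to outrun the front. Our first key result is the following.

\begin{prop}\label{sparse}
For every norm on $\R^2$, every $\kappa\in(0,1)$ and every $C_0\ge1$, there is a constant $C$ with the following property. Let $n\ge1$, $u:\R^2\to\R$ and $\Gamma=\{\gamma_0,\dots,\gamma_n\}\subset\R^2$, with $|\gamma_{i+1}-\gamma_i|\le C_0$. Assume that
\begin{itemize}
\item[(H1)] $\big|u(y)-|y|\big|\le C_0n^{3/5}$ whenever $\dist(y,\Gamma)\le n$;
\item[(H2)] for each $s\in[1,n^{15/16}]$, $u$ is a $C_0s^{3/5}$-solution on $B(\gamma_i,s)$ for all but at most $C_0n/s^2$ indices $i$.
\end{itemize}
Then, for each $r\in[1,n^{2/3}]$, the $r$-traps within distance $C_0r$ of $\Gamma$ can be covered by $C(n/r)r^{-1/25}$ balls of radius $r$.
\end{prop}

The factor $r^{-1/25}$ is summable over geometric scales. So at most times a surviving blue path has no trap nearby at any scale above a constant. The second key step is to show that each such time gives blue a chance, bounded from below, to escape and surround yellow.

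Section~\ref{model} constructs the model, and Section~\ref{chem} collects the estimates on the chemical distance. Proposition~\ref{sparse} is proved in Section~\ref{geom}, which can be read independently. Section~\ref{escape} studies the escape of the blue infection, and Section~\ref{final} concludes.

\section{The competition model}\label{model}

We use the construction of \cite{GM}. The edges of $\Z^2$ carry independent labels $\omega_e$, uniform on $[0,1]$, and $e$ is \emph{$\alpha$-open} if $\omega_e\le\alpha$. Let $\partial_\alpha S$ be the set of sites outside $S$ that are joined to $S$ by an $\alpha$-open edge. The yellow source is $0$ and the blue source is $\beta\neq0$. Set $\eta^1(0)=\{0\}$, $\eta^2(0)=\{\beta\}$ and
\begin{equation}\label{rec}
\begin{aligned}
\eta^1(t+1)&=\eta^1(t)\cup\big(\partial_p\eta^1(t)\setminus\eta^2(t)\big),\\
\eta^2(t+1)&=\eta^2(t)\cup\big(\partial_q\eta^2(t)\setminus\eta^1(t)\big).
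\end{aligned}
\end{equation}
At time $t$, the sites of $\eta^1(t)$ are yellow and those of $\eta^2(t)$ are blue. A site reached by both infections at the same moment has both colors. We put $\eta=\eta^1\cup\eta^2$, $\eta(-1)=\varnothing$, and $\eta^i(t)=\eta^i(\lfloor t\rfloor)$ for real $t$. Let $T(x)=\inf\{t:x\in\eta(t)\}$. The colors of $x$ do not change after time $T(x)$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] If $\{x,y\}$ is $p$-open, then $T(y)\le T(x)+1$.
\item[(ii)] Every yellow site is the end of a $p$-open path $(y_i)$ of yellow sites with $y_0=0$ and $T(y_i)=i$. The same holds for blue sites, with a $q$-open path from $\beta$.
\item[(iii)] Let $y_0,\dots,y_m$ be a $q$-open path, with $y_0\in\eta^2(t)$ and $y_i\notin\eta^1(t+i)$ for $1\le i\le m$. Then $y_i\in\eta^2(t+i)$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Points (i) and (iii) are immediate from \eqref{rec}. For (ii), a site infected at time $t+1$ receives each of its colors from a neighbor. This neighbor was infected exactly at time $t$, since otherwise the transmission would have occurred earlier.
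\end{proof}

Let $\F_t$ be the $\sigma$-algebra generated by the process up to time $t$. An edge is \emph{fresh at time $t$} if it has no endpoint in $\eta(t-1)$. By \eqref{rec}, whether a given history up to time $t$ occurs depends only on the edges that are not fresh for this history. Hence, given $\F_t$, the labels of the fresh edges are independent and uniform.

\section{Estimates on the chemical distance}\label{chem}

Let $D_\alpha(x,y)$ be the length of a shortest $\alpha$-open path from $x$ to $y$, and let $C_\alpha^x$ be the $\alpha$-open cluster of $x$. For $\alpha>1/2$, the infinite cluster is unique, and $D_\alpha$ is asymptotic to a norm $\|\cdot\|_\alpha\ge\|\cdot\|_1$ that has the symmetries of the lattice~\cite{GMshape}. There are positive constants $A,B,C$, depending on $\alpha$, such that the following hold for $y\ne0$.
\begin{itemize}
\item Moderate deviations \cite[Theorem 1.1]{GMmod}: if $C(1+\log\|y\|_1)\le h\le\|y\|_1^{1/2}$, then
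\begin{equation}\label{mod}
\P\big(y\in C^0_\alpha,\ \big|D_\alpha(0,y)-\|y\|_\alpha\big|>h\|y\|_1^{1/2}\big)\le Ae^{-Bh}.
\end{equation}
\item The bound of Antal and Pisztora (\cite{AP}, in the form given in \cite[Section 2]{GMmod}): if $h\ge C\|y\|_1$, then
\begin{equation}\label{ap}
\P\big(y\in C^0_\alpha,\ D_\alpha(0,y)>h\big)\le Ae^{-Bh}.
\end{equation}
\item Classical planar estimates (see \cite{Gri}): for $h>0$,
\begin{gather}
\P(h\le\diam C^0_\alpha<\infty)\le Ae^{-Bh},\label{fin}\\
\P\big(\text{no $\alpha$-open circuit in $B(0,h)\setminus B(0,h/2)$ surrounds }0\big)\le Ae^{-Bh}.\label{circ}
\end{gather}
\end{itemize}
All of this is trivial for $\alpha=1$, where $D_1$ is the $\ell^1$ distance.

Fix $p$ and $q$ as in Theorem~\ref{main}. Except in Section~\ref{geom}, balls, distances and diameters refer to the norm $|\cdot|=\|\cdot\|_p$. We write $a\ge1$ for the length of an edge in this norm. The only result we take from \cite{GM} is its Proposition~1.3: since $p_c<p<\pco$ and $p<q$, there is $\lambda\in(0,1)$ such that
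\begin{equation}\label{strict}
\forall x\in\R^2\qquad \|x\|_q\le\lambda|x|.
\end{equation}

In what follows $\rho$ is always a power of $2$.

\begin{defi}
Let $\delta=\rho^{3/5}$. A site $y$ is \emph{$\alpha$-large} at scale $\rho$ if $\diam C^y_\alpha\ge\delta$. A site $x$ is \emph{$\rho$-regular} if, for all sites $y,z\in B(x,\rho)$:
\begin{itemize}
\item[(R1)] $y$ is surrounded by a $p$-open circuit of $p$-large sites in $B(y,\rho^{1/4})$;
\item[(R2)] if $\alpha\in\{p,q\}$ and $y,z$ are $\alpha$-large, then $D_\alpha(y,z)\le\|y-z\|_\alpha+\delta$;
\item[(R3)] $D_p(y,z)\ge|y-z|-\delta$.
\end{itemize}
\end{defi}

This event depends only on the edges in $B(x,C\rho)$, for some constant $C$. We only use scales $\rho\ge\rho_*$, where $\rho_*$ is so large that $a+\rho^{1/4}\le\delta\le\rho/10$ and that a ball of radius $\rho^{1/4}$ has fewer than $\lfloor\delta\rfloor$ sites. For a $\rho$-regular site $x$, (R1) then has two consequences:
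\begin{itemize}
\item[(R4)] every point of $B(x,\rho/2)$ is within distance $\delta$ of a $p$-large site;
\item[(R5)] every self-avoiding path of $\lfloor\delta\rfloor$ steps that starts at $y\in B(x,\rho)$ meets a $p$-large site of $B(y,\delta)$.
\end{itemize}

\begin{lemma}\label{reg}
There is $A$ such that $\P(x\text{ is not $\rho$-regular})\le A\exp(-\rho^{1/11})$.
\end{lemma}

\begin{proof}
There are $O(\rho^4)$ pairs $y,z$. By \eqref{fin} and \eqref{circ}, outside an event of probability $O(\rho^4)e^{-c\rho^{1/4}}$, (R1) holds and the $\alpha$-large sites of $B(x,\rho)$ lie in the infinite $\alpha$-open cluster. If $\|y-z\|_1\le c\delta$, with $c$ small, then (R3) is trivial and (R2) is controlled by \eqref{ap} with $h=\delta$. For the other pairs, use \eqref{mod} with $h=\rho^{1/10}/2$.
\end{proof}

The blue path depends on the configuration, so we need a bound that holds for all paths at once. The count below is of the kind used for greedy lattice animals~\cite{CGGK}.

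\begin{lemma}\label{animal}
If $\rho_*$ is large enough, the following holds with probability at least $1-A\exp(-n^{1/56})$. For every $\rho\ge\rho_*$, every self-avoiding path of $2n$ steps from $\beta$ has at most $n/\rho^2$ sites that are not $\rho$-regular.
\end{lemma}

\begin{proof}
By Lemma~\ref{reg} and a union bound, we may assume that all sites within $2n$ steps of $\beta$ are $\rho$-regular for all $\rho\ge n^{1/5}$. Let $\rho_*\le\rho<n^{1/5}$, and suppose that a path violates the claim. Among its irregular sites we can select $k=\lceil cn/\rho^4\rceil$ that are so far apart that their regularity depends on disjoint sets of edges. Listed in the order of the path, starting from $\beta$, they have increments of total $\ell^1$ norm at most $2n$. There are at most $4^k\binom{2n+2k}{2k}\le(C\rho^8)^k$ such lists. The probability of a violation is thus at most
$$\big(CA\rho^8\exp(-\rho^{1/11})\big)^k\le e^{-k}\le\exp(-cn^{1/5}).$$
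It remains to sum over $\rho$.
\end{proof}

\section{Traps are sparse along every path}\label{geom}

In this section $|\cdot|$ is an arbitrary norm on $\R^2$. A set is \emph{$r$-separated} if its points are at mutual distance greater than $r$.

We measure traps through related objects, which we call pits. Nearby pits add up to a pit at a much larger scale, with the loss of only a constant factor. At the largest scales $u$ is close to a norm, and a norm has no pit.

The starting point is to bound $u$ by cones with distant tips. This idea also underlies the second order approximation of \cite{AEK}. Lemma~\ref{cone} can be seen as a rough form of Oleinik's one-sided condition for conservation laws~\cite{Ole}.

\subsection{Smooth directions and pits}

A unit vector $v$ is \emph{smooth} if there are a unit vector $e=e_v$ and a constant $C_v$ such that
$$\forall h\in\R\qquad 1\le|v+he|\le1+C_vh^2.$$
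Smooth vectors are dense in the unit circle. Indeed, the restriction of the norm to a line avoiding $0$ is convex, hence twice differentiable almost everywhere, and by homogeneity each such point is a multiple of a smooth vector.

Fix a smooth $v$ and write $y=(y_1,y_2)$ for $y_1e+y_2v$. We call $y_2$ the \emph{height} of $y$; the words left, right and horizontal refer to these coordinates. We have
\begin{gather}
|y_2|\le|y|\le|y_1|+|y_2|,\qquad |y_1|\le2|y|,\qquad |y|\le|y_2|+C_v\,y_1^2/|y_2|,\label{n1}\\
y_1\mapsto|y|\text{ is non-increasing on $\R_-$ and non-decreasing on $\R_+$.}\label{n2}
\end{gather}
These properties are preserved when a coordinate changes sign, so all our arguments have mirror versions.

Let $Q(x,r)=x+[-r,r]^2$. The \emph{depth} of $u$ at $x$ and at scale $r$ is
$$d_v(x,r)=\inf_{y\in\partial Q(x,r)}\big(u(x)+|y_2-x_2|-u(y)\big).$$
We speak of a \emph{pit} when the depth is positive, and we write $d_v^+=\max\{d_v,0\}$.

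\begin{lemma}\label{cone}
Let $u$ be a $\delta$-solution on $B(o,s)$, with $s\ge10\delta$ and $s\ge30R$. Put $Q=Q(o,2R)$ and $E=2\delta+32C_vR^2/s$. For each $z\in Q$ there is a point $w(z)$ such that
\begin{equation}\label{above}
\forall y\in Q\qquad u(y)\le u(z)+|y-w(z)|-|z-w(z)|+2\delta.
\end{equation}
Suppose moreover that $u(x)>u(z)+E$ for some $x\in Q$ on the horizontal line of $z$, to the right of $z$. Then $w(z)_1<o_1-2R$, and $u(y)\le u(z)+2\delta$ for all $y\in Q$ on that line to the left of $z$.
\end{lemma}

\begin{proof}
Let $w=w(z)$ be given by (S2) with $\sigma=s$. Then (S1) gives \eqref{above}, and also $|z-w|\ge s-\delta$. Under the additional assumption, \eqref{above} implies
\begin{equation}\label{incr}
|x-w|-|z-w|>32C_vR^2/s.
\end{equation}
By \eqref{n2}, this excludes $w_1>o_1+2R$. If $|w_1-o_1|\le2R$, then every $y\in Q$ satisfies $|y_1-w_1|\le4R$ and $|y_2-w_2|\ge s-\delta-12R\ge s/2$. By \eqref{n1},
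$$0\le|y-w|-|y_2-w_2|\le32C_vR^2/s,$$
which contradicts \eqref{incr}. So $w_1<o_1-2R$, and the last claim follows from \eqref{above} and \eqref{n2}.
\end{proof}

\subsection{Small pits add up to a large one}

\begin{lemma}\label{merge}
In the setting of Lemma~\ref{cone}, let $r\le R/10$ and let $X$ be a nonempty $r$-separated subset of $Q(o,R/20)$. Then, with an absolute constant $C$,
$$\sum_{x\in X}d_v^+(x,r)\le C\max_{x\in X}d_v^+(x,R)+4E\,\#X.$$
\end{lemma}

\begin{proof}
We discard the points of depth at most $4E$. Note that $4E\ge8\delta$.

\step{Step 1. A pit controls the whole of $Q$.}
Let $x$ be a remaining point and $d=d_v(x,r)$. We claim that
\begin{equation}\label{global}
u(y)\le u(x)+|y_2-x_2|-d/2\qquad\text{for all $y\in Q$ outside the interior of $Q(x,r)$.}
\end{equation}
We have $u(x\pm re)\le u(x)-d$. If $|y_1-x_1|\ge r$, Lemma~\ref{cone} gives $u(y_1,x_2)\le u(x)-d+2\delta$, and we move vertically to $y$ using (S1). Otherwise we move vertically to $y$ from the top or the bottom side of $Q(x,r)$. In both cases the error is at most $3\delta\le d/2$.

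\step{Step 2. Selection of a subfamily.}
Split the remaining points into a bounded number of classes, so that in each class no point belongs to the square $Q(x,r)$ of another. Split each class in four, according to whether the height of $w(x-re)$, and that of $w(x+re)$, is at most $x_2$ or not. Keep the class of largest total depth $S$. It is enough to find in it a point $x$ with $d_v(x,R)\ge S/4$.

List its points as $x^1,\dots,x^k$, with heights $h_1\le\dots\le h_k$ and depths $d_1,\dots,d_k$. Choose $m$ such that $\sum_{i\le m}d_i$ and $\sum_{i\ge m}d_i$ are both at least $S/2$. Applying \eqref{global} to consecutive points, upwards and then downwards from $x^m$, we get
\begin{align}
u(x^k)-d_k/2&\le u(x^m)+(h_k-h_m)-S/4,\label{up}\\
u(x^1)-d_1/2&\le u(x^m)+(h_m-h_1)-S/4.\label{down}
\end{align}
We now bound $u$ on the boundary of $Q(x^m,R)$, which is contained in $Q$.

\step{Step 3. Top and bottom sides.}
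On the top side, \eqref{global} for $x^k$ and \eqref{up} give $u\le u(x^m)+R-S/4$. On the bottom side, use $x^1$ and \eqref{down}.

\step{Step 4. Left and right sides.}
By symmetry we treat only the left side. We assume that $w(x^i-re)$ has height at most $h_i$ for all $i$; in the other case, replace $x^k$ and \eqref{up} by $x^1$ and \eqref{down}. Put
$$z=x^k-re,\quad w=w(z),\quad y=x^m-Re,\quad \Delta=h_k-h_m\le R/10.$$
We have $z_1-y_1\ge4R/5$, and $w_1<y_1$ by Lemma~\ref{cone}. Let us show that
\begin{equation}\label{side}
|y-w|\le|z-w|-\Delta.
\end{equation}
The segment $[z,w]$ meets the vertical line of $y$ at a point $y'$ of height at most $h_k$.

If $y'_2\le h_m$, then $[z,y']$ contains a point $y''$ of height $h_m$. By \eqref{n2} and \eqref{n1},
$$|y-w|\le|y''-w|=|z-w|-|z-y''|\le|z-w|-\Delta.$$
If $y'_2>h_m$, then $|y-y'|\le\Delta$ and $|z-y'|\ge2R/5\ge2\Delta$. So
$$|y-w|\le\Delta+|z-w|-|z-y'|\le|z-w|-\Delta.$$
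This proves \eqref{side}. With \eqref{above} we obtain $u(y)\le u(x^k)-d_k-\Delta+2\delta$. Finally, (S1) and \eqref{up} give $u(y+hv)\le u(x^m)+|h|-S/4$ for $|h|\le R$.
\end{proof}

\subsection{Every trap is close to a pit}

\begin{lemma}\label{trap}
Let $\kappa\in(0,1)$. There are a finite set $V$ of smooth vectors and $\eps>0$ with the following property. If $u$ is an $\eps r$-solution on $B(x,r/\eps)$ and $x$ is an $r$-trap, then there are $v\in V$, an integer $j\in[2,1/\eps]$ and $x'\in B(x,jr/2)$ such that $d_v(x',jr)\ge\eps r$.
\end{lemma}

\begin{proof}
Choose $V$ so that every unit vector is within $\kappa/2$ of $V$. Let $\ell_v$ be the height function associated with $v$, and let $P=\{y:|\ell_v(y)|\le1\text{ for all }v\in V\}$. Then
$$(1-\kappa/2)P\subset B(0,1)\subset P.$$
A centrally symmetric polygon is a Minkowski sum of segments parallel to its sides. Hence $P=\sum_i[-f_i,f_i]$, where each $f_i$ is a multiple of some $e_v$ with $v\in V$.

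Suppose that no $\eps$ works. Take counterexamples with $\eps\to0$, normalized so that $x=0$, $r=1$ and $u(0)=0$. By (S1) and a diagonal extraction, a subsequence converges locally uniformly. The limit $U$ is a $0$-solution on every ball and satisfies
\begin{gather}
U(0)=0,\qquad U\le1-\kappa\text{ on }B(0,1),\label{lim1}\\
d_v(x',j)\le0\quad\text{for all $v\in V$, all integers $j\ge2$ and all }x'\in B(0,j/2).\label{lim2}
\end{gather}
The function $U$ is $1$-Lipschitz, so it decreases at unit rate along the segments $[y,w]$ given by (S2). Letting their length tend to infinity, we find for each $z$ a unit vector $\nu$ such that
\begin{equation}\label{ray}
\forall\sigma\ge0\qquad U(z-\sigma\nu)=U(z)-\sigma.
\end{equation}

\step{Step 1. For $v\in V$, the function $U$ is monotone on every horizontal line.}
Lemma~\ref{cone}, with $\delta=0$ and $s\to\infty$, shows that on such a line, if $U(x)>U(z)$, then $U\le U(z)$ on the half-line from $z$ that does not contain $x$. If $U$ is not monotone on the line, we can apply this in both directions. After a translation and the addition of a constant, we get $b,d>0$ such that
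$$U(0)=0\qquad\text{and}\qquad U(y_1,0)\le-d\quad\text{for }|y_1|\ge b.$$

Let $z=(-b,0)$ and let $\nu$ be as in \eqref{ray}. For every vector $h$,
$$U(z+h)\le-d+\psi(h),\qquad\text{where }\psi(h)=\lim_{\sigma\to\infty}\big(|\sigma\nu+h|-\sigma\big).$$
The sublinear function $\psi$ is the maximum of the linear forms $\xi$ of dual norm $1$ with $\xi(\nu)=1$. Taking $h=be$ shows that $\psi(e)>0$. By \eqref{n1} and \eqref{n2} this forces $\nu_1>0$, and then $\psi(-e)\le0$.

We claim that there is $c>0$ such that
\begin{equation}\label{psi}
\psi(h_1,\pm1)\le1\qquad\text{for all }h_1\le c.
\end{equation}
Since $\psi(-e)\le0$, it is enough to find, for each sign, one value $h_1>0$ with this property. If $\psi(\pm v)<1$, it exists by continuity. If $\psi(\pm v)=1$, one of the forms $\xi$ equals $1$ at $\pm v$. By smoothness $\xi=\pm\ell_v$. Thus $\nu=(\nu_1,\pm1)$, and $h_1=\nu_1$ works because $\psi(\nu)=1$.

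By \eqref{psi}, $U(y_1,\pm j)\le j-d$ for $y_1\le-b+cj$, hence for all $y_1\le0$ when $j$ is large. The point $(b,0)$ gives the same bound for $y_1\ge0$. Also $U(\pm j,y_2)\le|y_2|-d$ for $j\ge b$. So the depth at the new origin is at least $d$ at all large scales $j$, which contradicts \eqref{lim2}.

\step{Step 2. Conclusion.}
For $h>0$, let $\Phi_i$ translate each line parallel to $f_i$ by $hf_i$ if $U$ is non-decreasing on it in the direction $f_i$, and by $-hf_i$ otherwise. By Fubini's theorem $\Phi_i$ preserves Lebesgue measure, and by Step~1 it does not decrease $U$. Let $\Phi$ be the composition of the maps $\Phi_i$. It moves each point by a vector of $hP$.

Let $y$ be a point where $U$ is differentiable. By \eqref{ray}, the differential $\xi$ has dual norm $1$. Along the moves that lead from $y$ to $\Phi(y)$, the $i$-th increment of $U$ is non-negative and equals $\pm h\xi(f_i)+o(h)$. Hence, as $h\to0$,
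$$\frac{U(\Phi(y))-U(y)}h\longrightarrow\sum_i|\xi(f_i)|=\max_P\xi\ge1.$$
So $g_h=\big(1-(U\circ\Phi-U)/h\big)^+$ takes values in $[0,1]$ and, by Rademacher's theorem, tends to $0$ almost everywhere.

Let $t=1-\kappa/2$ and $h=t/m$, and let $W$ be a small ball centered at $0$. Since $\Phi$ preserves the measure,
$$\int_W(U\circ\Phi^m-U)\ge t\,\mathrm{Leb}(W)-t\int_{W+tP}g_h.$$
Letting $m\to\infty$ gives $\max_{W+tP}U\ge\min_WU+t$. Shrinking $W$, we obtain $\max_{tP}U\ge1-\kappa/2$. As $tP\subset B(0,1)$, this contradicts \eqref{lim1}.
\end{proof}

\subsection{Proof of Proposition~\ref{sparse}}

Let $\Gamma_r$ be the set of points within distance $C_0r$ of $\Gamma$. For $1\le r\le n$, an $r$-separated subset of $\Gamma_r$ has at most $Cn/r$ points. We may therefore assume that $r$, and hence $n$, exceeds a large constant. Take $V$ and $\eps$ from Lemma~\ref{trap}. For $v\in V$, put
$$\Sigma_v(r)=\sup\Big\{\sum_{x\in X}\min\{d_v^+(x,r),r\}:\ X\subset\Gamma_r\text{ is $r$-separated}\Big\}.$$
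We first show that
\begin{equation}\label{sigma}
\Sigma_v(r)\le Cnr^{-1/25}\qquad\text{for }r\le n^{3/4}.
\end{equation}

\step{Step 1. Large scales.}
Let $n^{5/8}\le r\le n^{3/4}$ and $x\in\Gamma_r$. Moving from $x$ radially away from $0$, we reach a point $y\in\partial Q(x,r)$ with $|y|=|x|+|y-x|\ge|x|+|y_2-x_2|$. By (H1), $d_v(x,r)\le2C_0n^{3/5}\le2C_0r^{24/25}$. This gives \eqref{sigma} in this range.

\step{Step 2. Change of scale.}
Let $r<n^{5/8}$, and put $R=r^{6/5}$, $s=r^{3/2}$ and $\delta=C_0s^{3/5}$. Then $R\le n^{3/4}$ and $s\le n^{15/16}$, and the error $E$ of Lemma~\ref{cone} is at most $Cr^{9/10}$.

Let $X\subset\Gamma_r$ be $r$-separated, and attach each point of $X$ to some $\gamma_i$ within distance $C_0r$. The points attached to an index that is exceptional in (H2) contribute at most $Cnr/s^2$ to the sum. Among the other $\gamma_i$, choose a maximal $(R/100)$-separated family of centers. Each remaining point of $X$ is within $R/40$ of a center $o$, hence in $Q(o,R/20)$. Group these points by center, and apply Lemma~\ref{merge} to each group.

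We obtain one point $x\in\Gamma_R$ per group, and $d_v(x,R)\le2R$ by (S1). Since the centers are separated, these points split into a bounded number of $R$-separated sets. Therefore
$$\Sigma_v(r)\le C\,\Sigma_v(r^{6/5})+Cnr^{-1/10}.$$
We iterate until the scale falls in the range of Step~1. As $(6/5)^j\ge1+j/5$,
$$\Sigma_v(r)\le n\sum_{j\ge0}C^{j+1}r^{-(6/5)^j/25}\le Cnr^{-1/25}\sum_{j\ge0}\big(Cr^{-1/125}\big)^j.$$
For large $r$ the last series is at most $2$, which proves \eqref{sigma}.

\step{Step 3. Counting traps.}
Let $r\le n^{2/3}$, and let $X$ be a maximal $r$-separated set of $r$-traps in $\Gamma_r$. The balls of radius $r$ centered on $X$ cover all the $r$-traps of $\Gamma_r$. By (H2) with $s=(C_0+1/\eps)r$, Lemma~\ref{trap} applies to all but $Cn/r^2$ points of $X$. It associates with each of them a triple $(v,j,x')$, and $x'\in\Gamma_{jr}$. For fixed $(v,j)$, a fixed proportion of the points $x'$, counted with multiplicity, form a $jr$-separated set. Thus
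$$\#X\le\frac{Cn}{r^2}+\frac Cr\sum_{v\in V}\ \sum_{2\le j\le1/\eps}\Sigma_v(jr)\le C\,\frac nr\,r^{-1/25}.\eqno\square$$

\section{The strong infection escapes along clear routes}\label{escape}

\subsection{Constants and routes}

With $\lambda$ as in \eqref{strict}, put
$$\kappa=\frac{1-\lambda}6,\qquad M=a+1,\qquad M'=M+a(M+2),$$
and fix an integer $H>(M'+2)/\kappa$. Let $2\pi_0$ be the length of the unit circle of $|\cdot|$, measured in that norm, and put
$$C_1=\max\{8/\kappa,3a\},\qquad C_2=32aC_1e^{\pi_0/\kappa}.$$
Let $L\ge\rho_*$ be a large power of $2$, to be fixed in Section~\ref{final}. Set $r_k=(1+1/H)^kL$, so that $\sum_{j<k}r_j=H(r_k-L)$. Let $\rho_k$ be the power of $2$ in $[8aHr_k,16aHr_k)$, and let $\delta_k=\rho_k^{3/5}$. We take $L$ so large that $L\ge2|\beta|$, that $\delta_k\le\kappa r_k/4$ for all $k$, and that
\begin{equation}\label{half}
\sum_{k\ge0}\P(0\text{ is not $\rho_k$-regular})\le1/2.
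\end{equation}
Finally, $n$ is an integer, large compared with all these constants. Let $N$ be the power of $2$ in $[C_2n,2C_2n)$, and let $K$ be the first $k$ such that $Hr_k\ge C_1n$. Then $Hr_K\le2C_1n$ and $\rho_K\le N$.

\begin{defi}
A \emph{route} at an integer time $t\le2n$ consists of
\begin{itemize}
\item an \emph{access path} of $HL$ steps, from a blue site $x$ with $T(x)=t$ to a site $z_0$, whose sites after $x$ are all outside $\eta(t)$;
\item points $z_1,\dots,z_K\in\R^2$ such that $|z_{k+1}-z_k|\le r_k$ for $k<K$, and
\begin{equation}\label{route}
\dist(z_k,\eta^1(t))\ge(1-2\kappa)Hr_k\qquad\text{for }0\le k\le K.
\end{equation}
\end{itemize}
Put $B_k=B(z_k,Mr_k)$, $B_k'=B(z_k,M'r_k)$ and $t_k=t+(1-3\kappa)Hr_k$. The route is \emph{clear} if $B_k\cap\eta(t)=\varnothing$ for all $k<K$. We say that \emph{target $k$ is reached} if $\eta^2(t_k)$ meets $B(z_k,\kappa r_k)$.
\end{defi}

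The access path need not be open, so the set of clear routes at time $t$ is determined by $\F_t$. Note that $|z_0|\le3an$, that $|z_k-z_0|\le Hr_k$, and that $t_{k+1}-t_k=(1-3\kappa)r_k$.

\subsection{Progression from one target to the next}

\begin{lemma}\label{prog}
Consider a route at time $t$, an index $k<K$, and a configuration $\tilde\omega$ in which $z_0$ is $\rho_k$-regular.
\begin{itemize}
\item[(i)] If every edge that is fresh at time $t$ and $p$-open in $\omega$ is $p$-open in $\tilde\omega$, then $\eta^1(t_{k+1})\cap B_k'=\varnothing$.
\item[(ii)] In $\tilde\omega$, at scale $\rho_k$, the ball $B(z_{k+1},\kappa r_k/2)$ contains $q$-large sites. Each of them is joined by a $q$-open path
\begin{itemize}
\item[(a)] to each $q$-large site of $B(z_k,\kappa r_k)$, inside $B_k$, in at most $(1-4\kappa)r_k$ steps;
\item[(b)] to each $q$-large site of $B_k$, inside $B'_k$, in at most $(M+2)r_k$ steps.
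\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $y\in\eta^1(t_{k+1})\cap B_k'$. By \eqref{route}, $T(y)>t$. By Lemma~\ref{basic}(ii), $y$ is joined to a site $y'\in\eta^1(t)$ by a $p$-open path of at most $t_{k+1}-t$ fresh edges. Both sites lie in $B(z_0,\rho_k)$, so (R3) and \eqref{route} give
$$(1-3\kappa)Hr_k+r_k\ge t_{k+1}-t\ge|y-y'|-\delta_k\ge(1-2\kappa)Hr_k-(M'+1)r_k.$$
This contradicts the choice of $H$.

(ii) Existence follows from (R4), since $p$-large sites are $q$-large. In case (a), (R2) and \eqref{strict} give a path of at most
$$\lambda(1+3\kappa/2)r_k+\delta_k\le(\lambda+2\kappa)r_k=(1-4\kappa)r_k$$
steps. Each step has length $a$, so the path stays in $B_k$. Case (b) is identical.
\end{proof}

If a route is not clear, then blue has already advanced along it.

\begin{lemma}\label{notclear}
Consider a route that is not clear, and such that $z_0$ is $\rho_k$-regular for all $k<K$. Then target $K$ is reached.
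\end{lemma}

\begin{proof}
We use Lemma~\ref{prog} with $\tilde\omega=\omega$. By \eqref{route}, a site of $B_j$ has norm at least $r_j$. If it is blue, it is joined to $\beta$ by a $q$-open path, so it is $q$-large at scale $\rho_j$.

Some $B_k$ with $k<K$ contains a site of $\eta(t)$, which is blue by \eqref{route}. Since $(M+2)r_k\le t_{k+1}-t$, parts (i) and (ii)(b) of Lemma~\ref{prog}, together with Lemma~\ref{basic}(iii), show that target $k+1$ is reached. The following targets are reached in turn by (i) and (ii)(a).
\end{proof}

\subsection{Encirclement of the weak infection}

A macroscopic lead lets the strong infection surround the weak one. This principle is due to H\"aggstr\"om and Pemantle~\cite{HP2}, and appears for our model in \cite[Theorem 5.1]{GM}. We include a planar proof because we need a bound on the time.

\begin{lemma}\label{circle}
If $0$ is $N$-regular and target $K$ of some route is reached, then $\tau_1\le N$.
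\end{lemma}

\begin{proof}
Let $y\in\eta^2(t_K)\cap B(z_K,\kappa r_K)$. We have
$$T(y)\le2n+(1-3\kappa)Hr_K\qquad\text{and}\qquad |y|\ge(1-2\kappa)Hr_K-\kappa r_K.$$
By the choice of $C_1$, it follows that $T(y)\le|y|-n$. Also $n\le|y|\le6C_1n$, and $y$ is $q$-large at scale $N$. Put $\delta=N^{3/5}$. By (R3), every yellow site $z\in B(0,N)$ satisfies $T(z)\ge|z|-\delta$.

Let $\nu_\pm:[0,\pi_0]\to\R^2$ parametrize by arc length the two halves of the unit circle from $y/|y|$ to $-y/|y|$. The two spirals $\varphi\mapsto|y|e^{\varphi/\kappa}\nu_\pm(\varphi)$ form a closed curve in $B(0,N/4)$ that winds once around $0$. On each spiral, the point at arc length $\sigma$ has norm at least $|y|+(1-\kappa)\sigma$.

Cut the spirals into arcs of lengths between $n^{4/5}$ and $2n^{4/5}$. Choose a $q$-large site within $\delta$ of each cut point, taking $y$ at the start and a single site at the common end. By (R2) and \eqref{strict}, the sites chosen at the ends of an arc of length $l$ are joined by a $q$-open path of at most $\lambda l+3\delta\le(1-\kappa)l$ steps. We obtain two $q$-open paths from $y$ that follow the spirals within distance $Cn^{4/5}$. The $i$-th site of either path has norm at least
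$$|y|+i-Cn^{4/5}>T(y)+i+\delta,$$
so it is not yellow at time $T(y)+i$. By Lemma~\ref{basic}(iii) it is blue at that time, and so it never becomes yellow.

The two paths form a closed lattice path that winds around $0$. Hence all yellow sites lie in $B(0,N/2)$. If $\tau_1>N$, then $0$ is $p$-large at scale $N$ by (R5). By (R2), every yellow site $z$ then satisfies $T(z)\le D_p(0,z)\le N/2+\delta$, a contradiction.
\end{proof}

\subsection{One attempt to escape}

Let $k_0$ be the first $k$ such that $r_k\ge5L$. A route \emph{succeeds} if the targets $k_0,\dots,K$ are all reached. Otherwise it \emph{fails at $k$}, where $k$ is the first of these targets that is not reached.

\begin{lemma}\label{attempt}
There is $c>0$, independent of $n$ and $t$, such that every clear route at time $t$ chosen according to $\F_t$ satisfies
\begin{gather*}
\P(\text{it succeeds}\mid\F_t)\ge c,\\
\P(\text{it fails at }k+1\mid\F_t)\le A\exp(-\rho_k^{1/11})\qquad\text{for }k_0\le k<K.
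\end{gather*}
\end{lemma}

\begin{proof}
Since the route is clear, the edges inside the balls $B_k$, $k<K$, are fresh. So are the edges of the access path.

\step{Step 1. Late failures are unlikely.}
Let $\tilde\omega$ agree with $\omega$ on the fresh edges, and with an independent copy of $\omega$ elsewhere. Given $\F_t$, it has law $\P$. Suppose that $z_0$ is $\rho_k$-regular in $\tilde\omega$ and that target $k$ is reached, at a site $y$. The blue path from $y$ back to $\beta$ leaves $B_k$, so $y$ is $q$-large in $\tilde\omega$ at scale $\rho_k$. The path given by Lemma~\ref{prog}(ii)(a) lies in $B_k$, so it is $q$-open in $\omega$. By Lemmas~\ref{prog}(i) and~\ref{basic}(iii), target $k+1$ is reached. Lemma~\ref{reg} now gives the second bound.

\step{Step 2. A local event starts the escape.}
Let $W=B(z_0,10aHL)$. This ball contains the access path and the balls $B_k$ for $k<k_0$. Let $G$ be the event that every fresh edge with an endpoint in $W$ has its label in $(p,q]$. The number of these edges is bounded, so $\P(G\mid\F_t)\ge2c$ for some $c>0$. On $G$, no site of $W\setminus\eta(t)$ ever becomes yellow.

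Now let $\tilde\omega$ agree with $\omega$ on the fresh edges that have no endpoint in $W$, and with an independent copy elsewhere. Given $\F_t$ and $G$, it has law $\P$. On $G$, a fresh edge that is $q$-open in $\tilde\omega$ is $q$-open in $\omega$, and a fresh edge that is $p$-open in $\omega$ is $p$-open in $\tilde\omega$. By \eqref{half}, it is enough to show that the route succeeds when $G$ occurs and $z_0$ is $\rho_k$-regular in $\tilde\omega$ for every $k$.

For each $k\le K$, choose a site $y_k\in B(z_k,\delta_k)$ that is $q$-large in $\tilde\omega$ at scale $\rho_k$, hence at all smaller scales. Follow the access path, then a shortest lattice path from $z_0$ to $y_0$, and then the paths from $y_k$ to $y_{k+1}$ given by Lemma~\ref{prog}(ii)(a). The resulting path is $q$-open in $\omega$. It arrives at $y_k$ after at most
$$HL+L+(1-4\kappa)H(r_k-L)=(1-4\kappa)Hr_k+(4\kappa H+1)L$$
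steps, which is at most $t_k-t$ when $k\ge k_0$.

Up to $y_{k_0}$, its sites other than the first lie in $W\setminus\eta(t)$, so they are never yellow. For $k\ge k_0$, its sites between $y_k$ and $y_{k+1}$ are not yellow at time $t_{k+1}$, by Lemma~\ref{prog}(i). By Lemma~\ref{basic}(iii), the route succeeds.
\end{proof}

\section{Proof of the main Theorem~\ref{main}}\label{final}

Let $\mathcal R$ be the event that $0$ is $N$-regular and that the conclusion of Lemma~\ref{animal} holds. Then $\P(\mathcal R^c)\le A\exp(-n^{1/56})$. Put
$$\mathcal E=\mathcal R\cap\{\tau_1>N\}\cap\{\tau_2\ge2n\}.$$
In Steps 1 and 2 we show that, on $\mathcal E$, there is a clear route at many times. In Step~3 we show that these routes are unlikely all to fail.

On $\mathcal E$, let $\gamma(0),\dots,\gamma(2n)$ be a blue path from $\beta$ with $T(\gamma(t))=t$. For $y\in\R^2$, let $y^*$ be a site of $C^0_p$ closest to $y$, and put
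$$u(y)=D_p(0,y^*),\qquad\Gamma=\{\gamma(n),\dots,\gamma(2n)\}.$$

\step{Step 1. Proposition~\ref{sparse} applies to $u$ and $\Gamma$.}
Since $\tau_1>N$, (R5) shows that the sites of $C^0_p$ are $p$-large at scale $N$, and so at all smaller scales. By (R2), (R3) and (R4),
\begin{equation}\label{macro}
\big|u(y)-|y|\big|\le2N^{3/5}\qquad\text{on }B(0,N/2).
\end{equation}
This gives (H1).

Call $t\in[n,2n]$ \emph{$\rho$-good} if $\gamma(t)$ is regular at all the scales $\rho,2\rho,\dots,N$. For $\rho_*\le\rho\le N$, all but $2n/\rho^2$ times are $\rho$-good. Let $t$ be $\rho$-good, and put $x=\gamma(t)$ and $\delta=\rho^{3/5}$. We claim that:
\begin{itemize}
\item[(a)] $|u(y)-u(z)|\le|y-z|+3\delta$ for $y,z\in B(x,\rho/2)$;
\item[(b)] $u(x)\ge t-5\delta$;
\item[(c)] if $t'\in[n,2n]$ and $\gamma(t')\in B(x,\rho/2)$, then $|t-t'|\le\rho$;
\item[(d)] $u$ is a $3\delta$-solution on $B(x,s)$ if $1\le s\le\min\{\rho/(8a),n/4\}$.
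\end{itemize}

First, the sites of $B(x,\rho)$ that are $p$-large at scale $\rho$ belong to $C^0_p$. At scale $N$ this is (R2), since $0\in B(x,N)$. It passes from each scale to the next smaller one: (R1) provides near $x$ a site that is large at both scales, and (R2) joins it to the other large sites. Thus $|y-y^*|\le\delta$ on $B(x,\rho/2)$, and (a) follows from (R2).

For $t'$ as in (c), apply (R5) to $\gamma$ run backwards from time $t'$. It gives a site $y(t')\in C^0_p$ within $\delta$ of $\gamma(t')$, with $t'-\delta\le T(y(t'))\le t'$. By Lemma~\ref{basic}(i), $u(y(t))\ge T(y(t))\ge t-\delta$, and (b) follows from (a). The same lemma and (R2) give
$$|t-t'|\le D_p(y(t),y(t'))+\delta\le\rho/2+4\delta,$$
which proves (c).

In (d), condition (S1) is (a). Let $y\in B(x,s)$ and $\sigma\le s$. By (a) and (b), $u(y)\ge s+1$. Let $w$ be the site $\lceil\sigma\rceil$ steps before $y^*$ on a shortest $p$-open path from $0$. Then $u(w)\le u(y)-\sigma$, and $|y-w|\le\sigma+3\delta$ by (R3). This is (S2).

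For $s\le n^{15/16}$, apply (d) with $\rho\in[8as,16as)$. This gives (H2); the scales with $\rho<\rho_*$ are absorbed in the constant. So Proposition~\ref{sparse} applies, with our $\kappa$ and with a constant $C_0\ge H$ that depends neither on $n$ nor on $L$.

\step{Step 2. On $\mathcal E$, there is a clear route at $n/2$ times at least.}
Call $t'\in[n,2n]$ \emph{free} if it is $L$-good and if, for every $k<K$, the ball $B(\gamma(t'),Hr_k)$ contains no $r_k$-trap.

If $r_k>n^{2/3}$, there is no such trap: use \eqref{macro} and move radially away from $0$. If $r_k\le n^{2/3}$, the traps in question are covered by $Cnr_k^{-1-1/25}$ balls of radius $r_k$. By (c) with $\rho=\rho_k$, each of these balls is within distance $Hr_k$ of $\gamma(t')$ for at most $Cr_k$ times $t'$ that are $L$-good. The number of times that are not free is therefore at most
$$\frac{2n}{L^2}+Cn\sum_{k\ge0}r_k^{-1/25}\le C'nL^{-1/25},$$
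where $C'$ does not depend on $L$. We fix $L$ so that this is at most $n/2$.

Let $t'$ be free. Put $t=t'-HL$ and $z_0=\gamma(t')$, and take $\gamma(t),\dots,\gamma(t')$ as the access path. We define the points $z_k$ by induction. As $z_k\in B(z_0,Hr_k)$ is not an $r_k$-trap, there is $z_{k+1}\in B(z_k,r_k)$ with $u(z_{k+1})\ge u(z_k)+(1-\kappa)r_k$. By (b), $u(z_0)\ge t'-L$. Hence
$$u(z_k)\ge t+HL-L+(1-\kappa)H(r_k-L)\ge t+(1-\kappa)Hr_k.$$
On the other hand $u\le t$ on $\eta^1(t)$, by Lemma~\ref{basic}(ii). So (a), with $\rho=\rho_k$, gives \eqref{route}, and we have built a route at time $t$. If it were not clear, Lemmas~\ref{notclear} and~\ref{circle} would give $\tau_1\le N$, which is false on $\mathcal E$.

\step{Step 3. Successive attempts.}
We now define attempts on the whole probability space, without reference to $\gamma$. At the first time $t\le2n$ at which there is a clear route, choose one by a fixed rule depending on the history, and start an attempt. If this route fails at $k$, the attempt ends at time $\lceil t_k\rceil$. Its failure is known at that time, and its duration is at most $Hr_k$. The next attempt starts at the first time in $[\lceil t_k\rceil,2n]$ at which there is a clear route, and so on. The starting times are stopping times.

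On $\mathcal E$, every attempt fails, by Lemma~\ref{circle}. Every time at which there is a clear route falls within an attempt, so the durations add up to at least $n/2$. Hence at least $\sqrt n/2$ attempts fail, or some attempt fails after lasting more than $\sqrt n$.

By Lemma~\ref{attempt}, the first event has probability at most $(1-c)^{\sqrt n/2}$. In the second, some attempt fails at an index $k+1>k_0$ with $\rho_k\ge Hr_{k+1}>\sqrt n$. There are at most $2n+1$ attempts, and $K=O(\log n)$. Using Lemma~\ref{attempt} again,
$$\P(\mathcal E)\le(1-c)^{\sqrt n/2}+(2n+1)KA\exp(-n^{1/22}).$$
Since $2n\le N<2C_2n$, we conclude that for all large $n$,
$$\P\big(\min\{\tau_1,\tau_2\}\ge2C_2n\big)\le\P(\mathcal R^c)+\P(\mathcal E)\le A'\exp(-n^{1/56}).$$
This proves the theorem.\qed

\end{document}
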